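# Pauli Crystals: Correlations Beyond Any Fixed Order of Interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trapped fermions have correlated positions even when they do not interact. A numerical comparison of Pauli and Coulomb crystals has suggested that a pair force cannot imitate these correlations, and has left the case of many-body forces open. We settle this question for the distribution of positions in harmonic traps and square wells of dimension $d\ge2$. For every fixed $k$, the distribution of $N$ fermions has overlap at most $e^{-cN}$ with every Boltzmann distribution generated by interactions of at most $k$ bodies. The potentials are arbitrary. The bound holds for closed shells, for open shells, and at any fixed ratio of the temperature to the Fermi energy. A closed harmonic shell cannot be reproduced exactly without a genuine $N$-body term. Conversely, in the ground state, non-negative $k$-body potentials of finite range attain an overlap $e^{-\epsilon_kN}$ with $\epsilon_k\to0$ as $k\to\infty$.

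## 1. Introduction

Single-atom imaging gives access to the joint distribution of all positions in a small Fermi gas. Its most probable configurations are the Pauli crystals, predicted in [1] and observed with lithium atoms in [2]. They resemble clusters of mutually repelling particles, although the atoms exert no forces on each other.

Attempts to describe Fermi statistics by a classical force go back to Uhlenbeck and Gropper [3]. Their statistical pair potential reproduces the shapes of small Pauli crystals quite well [4,5]. Other pair potentials have been fitted to the pair correlations of the uniform gas [6].

There are also indications that this description is incomplete. Torquato, Scardicchio and Zachary [7] argued that an exact Boltzmann representation of a determinantal process generally needs terms with three or more bodies. Wang, Samajdar and Torquato [8] found numerically that classical systems with the pair statistics of the two- and three-dimensional Fermi gas have different higher correlations. Gajda, Mostowski, Pylak, Sowiński and Załuska-Kotur [9] computed Pauli and Coulomb crystals of up to twenty particles and found different shell structures. They took this as evidence against a two-body description, and asked whether repulsive many-body interactions could model the exclusion principle.

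These works concern particular potentials or exact representation by pair forces. They do not exclude an exact model with three- or four-body forces. Nor do they exclude a pair model with a negligible error per particle.

Here we exclude both possibilities, together with every other fixed order of interaction. The proof finds, inside a large cloud, a number of order $N$ of tiny groups of particles that form closed shells of their own. No interaction of lower order can reproduce such a group, and we show that the resulting losses of overlap multiply. We also show that the loss per particle tends to zero as the order of the interaction grows.

Measuring irreducible correlations by the distance from $k$-body Gibbs distributions is an established idea [10,11]. Our main borrowed tools are a Cauchy–Schwarz inequality from multiparty communication complexity [12,13], Hirschman's form of the three-lines theorem [14], and the concentration inequality of Pemantle and Peres [15].

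## 2. Fermions and Their Classical Models

We consider $N$ spin-polarized fermions in $d\ge2$ dimensions. The one-particle Hamiltonian is either

$$h=-\nabla^2+|x|^2/L^2\quad\text{on }\mathbb R^d,\qquad\text{or}\qquad h=-\nabla^2\quad\text{on }(-L,L)^d\text{ with hard walls}.$$

Its eigenvalues are $\lambda_1\le\lambda_2\le\dots$, with real orthonormal eigenfunctions $\varphi_i$. We choose units in which the Fermi energy is $\lambda_N=1$, which fixes $L$.

Write the potential as $W(x/L)$, with $W(y)=|y|^2$ on $\mathbb R^d$ or $W=0$ on $(-1,1)^d$. Weyl's law reads

$$\#\{i:\lambda_i\le\lambda\}=L^d\big(\mathcal N(\lambda)+o(1)\big),\qquad \mathcal N(\lambda)=(2\pi)^{-d}\,\mathrm{vol}\{(y,\xi):|\xi|^2+W(y)\le\lambda\},\tag{1}$$

uniformly for bounded $\lambda$. Hence $N\sim\mathcal N(1)L^d$, and the degeneracy $g$ of the Fermi level is $o(N)$.

At temperature $T=0$ the state $\varrho$ may be any pure or mixed state supported in the $N$-particle ground space. At $T>0$ it is the canonical Gibbs state. Its position density $P(x_1,\dots,x_N)$ is normalized to one.

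A *classical model of order $k$* is a probability density

$$Q(x_1,\dots,x_N)=\frac1Z\exp\Big(-\sum_{I\subset\{1,\dots,N\},\ |I|\le k}u_I\big((x_i)_{i\in I}\big)\Big),\tag{2}$$

where the $u_I$ are measurable functions with values in $(-\infty,+\infty]$. They absorb the classical temperature and the external field, and they may depend on $N$. No symmetry, sign, smoothness or decay is assumed.

The most probable configuration alone cannot rule out such models. Any pattern of distinct points $z_1,\dots,z_N$ is the unique ground state of the pair potential $\min_{a\ne b}(|x-z_a|^2+|y-z_b|^2)$. We therefore compare whole distributions, through the Bhattacharyya overlap

$$\mathcal B(P,Q)=\int\sqrt{PQ}.$$

**Theorem 1.** *Fix the type of trap, $d\ge2$, $T\ge0$ and $k\ge1$. There are $c>0$ and $N_0$ such that, for all $N\ge N_0$, all states described above and all classical models of order $k$,*

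$$\mathcal B(P,Q)\le e^{-cN}.$$

Since $\int\min(P,Q)\le\mathcal B$, a single snapshot distinguishes the fermions from any given model with error probability at most $e^{-cN}$. By Jensen's inequality, both relative entropies $D(P\|Q)$ and $D(Q\|P)$ are at least $2cN$. Likewise, a wave function whose squared modulus has the Jastrow form (2) has fidelity at most $e^{-2cN}$ with $\varrho$, whatever its phase.

The next statement applies also to small systems.

**Theorem 2.** *Let $N=\binom{n+d}{d}$ with $n\ge1$ and $d\ge2$, and let $P$ be the closed-shell ground-state density of the harmonic trap. The supremum of $\mathcal B(P,Q)$ over all models of order $N-1$ is smaller than one.*

Six atoms in a plane have the same Pauli and Coulomb patterns [9]. By Theorem 2, even five-body forces cannot reproduce their distribution.

The last statement shows that the rate $c$ in Theorem 1 must tend to zero as $k$ grows.

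**Theorem 3.** *Let $T=0$ and let $\varrho$ be a Slater determinant of $N$ lowest orbitals. For all sufficiently large $k$ and all $N\ge N_0(k)$, there is a model of order $k$ with*

$$\mathcal B(P,Q)\ge\exp\big(-C\,N\,k^{-1/(2d)}\log k\big).$$

*Its potentials are symmetric and non-negative, and have range at most $Ck^{1/d}$. The constant $C$ depends only on $d$ and the type of trap.*

Below, $c$ and $C$ denote positive constants independent of $N$, whose values may change from line to line.

## 3. Few Particles in a Closed Shell

Let $\mathcal P_n$ be the space of polynomials of degree at most $n$ on $\mathbb R^d$, and let $K=\binom{n+d}{d}$ be its dimension. Put

$$V(x_1,\dots,x_K)=\det\big(x_a^\alpha\big)_{1\le a\le K,\ |\alpha|\le n}.$$

A closed harmonic shell has density proportional to $V^2\prod_ae^{-|x_a|^2/L}$. In one dimension $V$ is a product of pair differences, so a logarithmic pair potential gives an exact model. We now show that no such factorization exists for $d\ge2$.

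Take two configurations $x^0$ and $x^1$. For $\omega\in\{0,1\}^K$, let $x^\omega=(x_1^{\omega_1},\dots,x_K^{\omega_K})$, and define

$$\Delta(x^0,x^1)=\sum_\omega(-1)^{|\omega|}\log V(x^\omega)^2 .\tag{3}$$

An alternating sum of this kind annihilates every function that omits one of the particles.

**Lemma 1.** *Let $d\ge2$ and $n\ge1$. Let $U=U_1\times\dots\times U_K$ be a product of closed cubes on which $V\neq0$. Then $\Delta$ is not identically zero on $U\times U$.*

*Proof.* It suffices to show that the polynomial

$$\prod_{|\omega|\text{ even}}V(x^\omega)^2-\prod_{|\omega|\text{ odd}}V(x^\omega)^2\tag{4}$$

is nonzero, because it then cannot vanish on an open set.

Call a set of points *independent* if the evaluations at these points are linearly independent functionals on $\mathcal P_n$. Consider the surface $\Sigma=\{y\in\mathbb R^d:y_d=y_1^n\}$. A polynomial vanishing on $\Sigma$ is divisible by $y_d-y_1^n$. If it lies in $\mathcal P_n$, it is therefore a scalar multiple of $y_d-y_1^n$.

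Thus $\Sigma$ contains $K-1$ independent points, but not $K$. Since $\Sigma$ has a polynomial parametrization, almost every $(K-1)$-tuple on it is independent. We can therefore choose $x^0\in\Sigma^K$ with all its proper subsets independent, while $V(x^0)=0$.

For $\omega\ne0$, the points of $x^0$ retained in $x^\omega$ are independent and can be completed to $K$ independent points. Hence $x^1\mapsto V(x^\omega)$ is a nonzero polynomial. Choose $x^1$ at which none of these polynomials vanishes. The first product in (4) is then zero and the second is not. ∎

## 4. Many Copies of a Closed Shell

Let $\mu$ be the probability density proportional to $V^2$ on $([0,1]^d)^K$, or to $V^2\prod_ae^{-|x_a|^2/L}$ on $(\mathbb R^d)^K$. Consider $m$ independent copies $X_j=(x_{j1},\dots,x_{jK})$. We say that the particles $x_{1a},\dots,x_{ma}$ have *color* $a$.

A classical model may couple different copies with arbitrary strength, so its overlap with $\mu^{\otimes m}$ does not factorize. Nevertheless the overlap decays exponentially.

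**Lemma 2.** *There is $\gamma>0$, depending only on $\mu$, with the following property. Let $F=F_1\cdots F_K$, where each $F_a$ is a finite non-negative measurable function that does not depend on the particles of color $a$. Then, for every $m\ge1$,*

$$\int F\sqrt{\mu^{\otimes m}}\le e^{-\gamma m}\|F\|_2 .\tag{5}$$

*Proof.* We may assume $\|F\|_2=1$. Define

$$\Phi(z)=\int_{F\mu^{\otimes m}>0}(\mu^{\otimes m})^{1-z}F^{2z},\qquad0\le\operatorname{Re}z\le1 .$$

This function is continuous on the strip and analytic inside it. Hölder's inequality gives $|\Phi|\le1$. The left side of (5) is $\Phi(1/2)$.

On the imaginary axis,

$$\Phi(it)=\mathbb E_{\mu^{\otimes m}}\Big[\prod_{a=1}^Kg_a\prod_{j=1}^m\mu(X_j)^{-it}\Big],\qquad g_a=F_a^{2it}\,\mathbf 1_{F_a>0}.\tag{6}$$

The potentials now enter only through functions of modulus at most one, each of which omits a color.

We use the following inequality [12,13]. Suppose $Y_1,\dots,Y_K$ are independent, $\psi$ is bounded, and each $g_a$ satisfies $|g_a|\le1$ and does not depend on $Y_a$. Then

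$$\Big|\mathbb E\,\psi(Y)\prod_ag_a(Y)\Big|^{2^K}\le\mathbb E\prod_{\omega\in\{0,1\}^K}\psi_\omega(Y^\omega).\tag{7}$$

Here $Y^0,Y^1$ are independent copies of $Y$, and $\psi_\omega$ is $\psi$ for even $|\omega|$ and $\bar\psi$ for odd $|\omega|$. To obtain (7), apply the Cauchy–Schwarz inequality $K$ times. The $a$-th application duplicates $Y_a$ and removes all factors coming from $g_a$.

Choose $U$ as in Lemma 1 inside the domain of $\mu$, and let $\mu_0$ be the uniform density on $U$. Since $\mu$ is bounded below on $U$, we can write

$$\mu=\theta\mu_0+(1-\theta)\mu_1,$$

with $0<\theta<1$ and a probability density $\mu_1$. Put

$$b(t)=\big|\mathbb E_{\mu_0\otimes\mu_0}e^{-it\Delta}\big|^{1/2^K}.$$

The function $\Delta$ is continuous on the connected set $U\times U$ and vanishes on its diagonal. By Lemma 1 its range contains an interval. Hence $b(t)<1$ for every $t\ne0$.

Expand the measure $\mu^{\otimes m}$ in (6) according to the set $I$ of copies drawn from $\mu_0$, and fix the other copies. The colors within $I$ are independent, so (7) applies with $\psi=\prod_{j\in I}\mu(X_j)^{-it}$. One-particle factors of $\mu$ cancel in the alternating sum (3). The right side of (7) therefore factorizes over $j\in I$ and equals $b(t)^{2^K|I|}$. Summing over $I$ gives

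$$|\Phi(it)|\le\sum_I\theta^{|I|}(1-\theta)^{m-|I|}b(t)^{|I|}=\big(1-\theta+\theta b(t)\big)^m .$$

For a bounded function that is continuous on the strip and analytic inside it, Hirschman's inequality [14] states that

$$\log|\Phi(1/2)|\le\int_{\mathbb R}\frac{\log|\Phi(it)|+\log|\Phi(1+it)|}{2\cosh\pi t}\,dt .$$

Since $|\Phi(1+it)|\le1$, we obtain (5) with

$$\gamma=-\int_{\mathbb R}\frac{\log\big(1-\theta+\theta b(t)\big)}{2\cosh\pi t}\,dt>0 .\qquad∎$$

Theorem 2 is the case $m=1$, $K=N$, $F=\sqrt Q$. Each term of a model of order $N-1$ omits some particle $a$ and can be included in $F_a$.

## 5. Closed Shells Inside a Large Cloud

We now prove Theorem 1. Fix $n\ge1$ with $K=\binom{n+d}{d}>k$, and let $\gamma$ be the constant of Lemma 2 for the unit cube.

We compare $\varrho$ with a state $\varrho_\Gamma$ in which the orbitals $\varphi_i$ are occupied independently, with probabilities $f_i$. Here $\Gamma=\sum_if_i|\varphi_i\rangle\langle\varphi_i|$. Define

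$$S_{\alpha\beta}(x)=\sum_if_i\,\partial^\alpha\varphi_i(x)\,\partial^\beta\varphi_i(x),\qquad \mathcal D=\Big[-\frac L{2\sqrt d},\frac L{2\sqrt d}\Big]^d .$$

In Section 6 we choose the $f_i$ so that the following two properties hold for large $N$.

**(a)** $\varrho\le e^{o(N)}\varrho_\Gamma$ as operators on Fock space, and $\operatorname{Tr}\Gamma\le2N$.

**(b)** Uniformly on $\mathcal D$, we have $S_{\alpha\alpha}\le C$ for $|\alpha|\le n+1$, and the matrix $(S_{\alpha\beta})_{|\alpha|,|\beta|\le n}$ has all its eigenvalues at least $c$.

**Cells and modes.** Place $M\ge cNr^{-d}$ disjoint cubic cells of side $r\le1$ in $\mathcal D$. The side $r$ will be small but independent of $N$. In each cell use the orthonormal basis of products of Legendre polynomials $e_\alpha$, $\alpha\in\mathbb N_0^d$. The $K$ *low* modes, those with $|\alpha|\le n$, span $\mathcal P_n$. Complete these bases by any orthonormal basis outside the cells.

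Let $A$ be the random set of occupied modes. In the state $\varrho_\Gamma$, Wick's theorem shows that $A$ is determinantal:

$$\Pr(B\subset A)=\det(\Gamma_{ab})_{a,b\in B}.$$

Call a cell *full* if exactly $K$ of its modes are occupied. A full cell is *good* if these are its low modes, and *bad* otherwise. The particles in a good cell have precisely the density $\mu$, translated and rescaled.

**Lemma 3.** *Put $\sigma=\sum_{|\alpha|\le n}(d+2|\alpha|)$. There are constants $c_1,C_1>0$, independent of $r$ and $N$, such that for small $r$ every cell satisfies*

$$\Pr(\text{good})\ge c_1r^\sigma,\qquad\Pr(\text{bad})\le C_1r^{\sigma+2}$$

*in the state $\varrho_\Gamma$.*

*Proof.* Let the cell be $x_0+[0,r]^d$. Rodrigues' formula and integration by parts give

$$\langle e_\alpha,\varphi\rangle=\kappa_\alpha\, r^{d/2+|\alpha|}\int\partial^\alpha\varphi(x_0+ru)\,\pi_\alpha(du),$$

where $\kappa_\alpha>0$ and the probability measure $\pi_\alpha$ on $[0,1]^d$ depend only on $\alpha$. By (b), the $\ell^2$-valued functions $(\sqrt{f_i}\,\partial^\alpha\varphi_i(x))_i$ are uniformly bounded and Lipschitz for $|\alpha|\le n$. Thus, for low modes,

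$$\Gamma_{\alpha\beta}=\kappa_\alpha\kappa_\beta\, r^{d+|\alpha|+|\beta|}\big(S_{\alpha\beta}(x_0)+O(r)\big).\tag{8}$$

By (b) again, the set $B_0$ of low modes has $\Pr(B_0\subset A)\ge cr^\sigma$ for small $r$.

For the other modes, Taylor's formula with integral remainder gives

$$\sum_{|\alpha|>n}\Gamma_{\alpha\alpha}=\sum_if_i\operatorname{dist}_{L^2(\text{cell})}(\varphi_i,\mathcal P_n)^2\le Cr^{d+2n+2}.\tag{9}$$

Let $p_*$ be the sum of $\Pr(B\subset A)$ over all $K$-element sets $B\ne B_0$ of modes of the cell. Hadamard's inequality bounds each term by $\prod_{\alpha\in B}\Gamma_{\alpha\alpha}$. Each such $B$ replaces at least one low mode by a higher one. A low mode contributes a power of $r$ with exponent at most $d+2n$, while all higher modes together contribute (9). Hence $p_*\le Cr^{\sigma+2}$.

A bad cell contains an occupied set $B\neq B_0$ of this kind. So does a cell in which $B_0$ and some further mode are occupied. Therefore $\Pr(\text{bad})\le p_*$ and $\Pr(\text{good})\ge\Pr(B_0\subset A)-p_*$. ∎

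**Counting the cells.** Let $H(\delta)=-\delta\log\delta-(1-\delta)\log(1-\delta)$, and choose $\delta\in(0,1/2)$ with $H(\delta)\le\gamma/2$. Fix $r$ small enough for Lemma 3 and such that $C_1r^2\le\delta c_1/4$. Put

$$m=\tfrac12c_1r^\sigma M\ge cN .$$

The expected number of good cells is at least $2m$, and that of bad cells is at most $\delta m/2$.

Both numbers change by at most one when a mode is added to $A$ or removed from it. For any function $f$ with this property, and any determinantal set with Hermitian kernel $0\le\Gamma\le1$, Theorem 3.2 of [15] gives

$$\Pr(|f-\mathbb Ef|>s)\le5\exp\Big(-\frac{s^2}{16(s+2\operatorname{Tr}\Gamma)}\Big).$$

That theorem is stated for finitely many modes. It extends to our case by truncation, since $A$ is almost surely finite and our two functions are bounded.

Take $s=\delta m/2$ and use (a). In the state $\varrho$ itself, with probability at least $1-e^{-cN}$, there are at least $m$ good cells and at most $\delta m$ bad ones.

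**Decomposing the state.** Write $\varrho=\sum_lp_l|\Psi_l\rangle\langle\Psi_l|$ and introduce the $\ell^2$-valued antisymmetric function $\Psi=(\sqrt{p_l}\,\Psi_l)_l$. Then $P=|\Psi|^2$.

Expand $\Psi$ in the normalized Slater determinants $e_A$. Let $\Psi_{J,G}$ collect the terms for which the set of full cells is $J$ and the set of good cells is $G\subset J$. These components are mutually orthogonal. Put $\Psi_J=\sum_G\Psi_{J,G}$.

Call $(J,G)$ *typical* if $|J|\ge m$ and $|J\setminus G|\le\delta|J|$. The preceding estimate gives

$$\Psi=\sum_{(J,G)\text{ typical}}\Psi_{J,G}+\Psi',\qquad\|\Psi'\|_2\le e^{-cN}.\tag{10}$$

The function $\Psi_{J,G}$ is supported in the set $\Omega_J$ of configurations in which the cells holding exactly $K$ particles are those of $J$. The sets $\Omega_J$ are disjoint.

Split $\Omega_J$ into pieces by specifying which particle labels lie in each cell of $G$. On such a piece, every determinant contributing to $\Psi_{J,G}$ is block diagonal and has the same blocks in the good cells. Consequently

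$$|\Psi_{J,G}|=\Xi(Y)\prod_{j\in G}\sqrt{\mu_j(X_j)} .$$

Here $X_j$ lists the $K$ particles in cell $j$ in the order of their labels, $\mu_j$ is the rescaled copy of $\mu$, and $Y$ denotes all remaining coordinates.

Fix $Y$. Every term of (2) involves at most $k<K$ particles, and so omits a color. Thus Lemma 2 applies to $\sqrt{Q(\cdot,Y)}$. It applies with the same $\gamma$, because (5) is invariant under translations and dilations of the cells. The Cauchy–Schwarz inequality in $Y$ and over the pieces now yields

$$\int|\Psi_{J,G}|\sqrt Q\le e^{-\gamma|G|}\,\|\Psi_{J,G}\|_2\,Q(\Omega_J)^{1/2}.\tag{11}$$

For a given $J$ there are at most $e^{H(\delta)|J|}$ typical sets $G$, and each has $|G|\ge|J|/2$. Summing (11) and using orthogonality, we find

$$\sum_{\text{typical}}\int|\Psi_{J,G}|\sqrt Q\le\sum_{|J|\ge m}e^{(H(\delta)-\gamma)|J|/2}\,\|\Psi_J\|_2\,Q(\Omega_J)^{1/2}\le e^{-\gamma m/4}.$$

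The last step uses $\sum_J\|\Psi_J\|_2^2=1$ and $\sum_JQ(\Omega_J)\le1$. Together with (10), this gives

$$\mathcal B(P,Q)\le e^{-\gamma m/4}+e^{-cN}.$$

None of the constants depends on $Q$. Theorem 1 follows once (a) and (b) are established.

## 6. Open Shells, Thermal States and the Square Well

**Ground states.** Take $f_i=1$, $1/2$ or $0$ according as $\lambda_i<1$, $\lambda_i=1$ or $\lambda_i>1$. The state $\varrho_\Gamma$ gives weight $2^{-g}$ to each filling of the Fermi level. Every state in the ground space, including any superposition in an open shell, therefore satisfies $\varrho\le2^g\varrho_\Gamma$. Since $g=o(N)$ and $\operatorname{Tr}\Gamma=N+O(g)$, property (a) holds.

**Thermal states.** Take $f_i=(1+e^{(\lambda_i-\zeta)/T})^{-1}$, with $\zeta$ chosen so that $\sum_if_i=N$. Then $\varrho$ is $\varrho_\Gamma$ conditioned on the particle number being $N$.

In $\varrho_\Gamma$ this number is a sum of independent Bernoulli variables, with mean $N$ and variance at most $N$. An integer mean of such a sum is a most probable value [16]. For an infinite sum, merge the tail into one Bernoulli variable of the same mean and pass to the limit. By Chebyshev's inequality, the value $N$ thus has probability at least $c/\sqrt N$. This proves (a).

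The chemical potential stays bounded. Indeed,

$$\tfrac12\#\{i:\lambda_i\le\zeta\}\le N\le e^{\zeta/T}\operatorname{Tr}e^{-h/T}\le Ce^{\zeta/T}L^d,$$

and (1) gives $|\zeta|\le C$. At zero as well as positive temperature we therefore have, for some fixed $t_0>0$,

$$c\,\mathbf 1_{\lambda_i<1}\le f_i\le Ce^{-t_0\lambda_i}.\tag{12}$$

**The two traps.** Let $x_L\in\mathcal D$ be any sequence of points with $L\to\infty$. Pass to a subsequence along which $W(x_L/L)\to w\in[0,1/4]$. For every $t>0$,

$$e^{-th}(x_L+u,x_L+v)\longrightarrow(2\pi)^{-d}\int e^{i\xi\cdot(u-v)}e^{-t(|\xi|^2+w)}\,d\xi,\tag{13}$$

locally uniformly in $u,v$, together with all derivatives. For the harmonic trap this is read off from Mehler's formula,

$$e^{-th}(x,y)=\Big(2\pi L\sinh\frac{2t}L\Big)^{-d/2}\exp\Big(-\frac{|x-y|^2\coth(t/L)+|x+y|^2\tanh(t/L)}{4L}\Big).$$

For the square well it follows from the method of images, because $x_L$ is at distance at least $L/2$ from the walls.

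By (12),

$$S_{\alpha\alpha}(x)\le C\,\partial_x^\alpha\partial_y^\alpha e^{-t_0h}(x,y)\big|_{y=x}.$$

Since the sequence $x_L$ was arbitrary, (13) gives the upper bound in (b).

Suppose the lower bound fails. By (12), along a subsequence there are points $x_L\in\mathcal D$ and real polynomials $q_L\to q\ne0$ in $\mathcal P_n$ such that the positive measures

$$\sum_i|q_L(\partial)\varphi_i(x_L)|^2\,\delta_{\lambda_i}$$

give mass tending to zero to $[0,1)$. By (13), along a further subsequence, their Laplace transforms converge for every $t>0$ to

$$(2\pi)^{-d}\int|q(i\xi)|^2e^{-t(|\xi|^2+w)}\,d\xi .$$

The limiting measure has no atoms. The continuity theorem for Laplace transforms [17] then shows that the mass of $[0,1)$ converges to

$$(2\pi)^{-d}\int_{|\xi|^2<1-w}|q(i\xi)|^2\,d\xi>0 .$$

This contradiction proves (b) and completes the proof of Theorem 1.

## 7. Interactions of High Order

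To prove Theorem 3, we approximate the ground state $\Psi$ by a determinant of localized orbitals. In this section the constants do not depend on $k$, and $N$ is taken large after $k$ has been fixed.

Tile the trap by cubes of a large side $R$. In the square well, adjust $R$ by a factor of at most two so that it divides $2L$. Let $W_j$ be the minimum of the trapping potential on cube $j$. We now take as modes $e_a$ the Neumann cosines of the cubes, and assign them the energies

$$\varepsilon_a=\pi^2|l|^2/R^2+W_j,\qquad l\in\mathbb N_0^d .$$

Splitting the kinetic energy among the cubes gives

$$\sum_a\varepsilon_a|\langle e_a,\varphi\rangle|^2\le\langle\varphi,h\varphi\rangle .\tag{14}$$

A cube with $W_j\le\lambda$ has at most $(2\pi)^{-d}v_dR^d\big(\sqrt{\lambda-W_j}+\pi\sqrt d/R\big)^d$ modes of energy at most $\lambda$, where $v_d$ is the volume of the unit ball. Summing over the cubes gives a Riemann sum for (1). Thus, uniformly for $0\le\lambda\le2$,

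$$\#\{a:\varepsilon_a\le\lambda\}\le L^d\big(\mathcal N(\lambda)+C/R+o(1)\big).\tag{15}$$

Let $\Pi$ project onto the occupied orbitals, and put $p_a=\langle e_a,\Pi e_a\rangle\in[0,1]$. We have $\sum_ap_a=N$, so (14) implies $\sum_ap_a(\varepsilon_a-1)\le-\sum_i(1-\lambda_i)_+$. It follows that

$$\sum_ap_a(\varepsilon_a-1)_+\le\sum_a(1-\varepsilon_a)_+-\sum_i(1-\lambda_i)_+\le CN/R .\tag{16}$$

The last inequality follows by integrating (1) and (15) over $0\le\lambda\le1$.

Set $\eta=R^{-1/2}$ and $\mathcal M=\{a:\varepsilon_a\le1+\eta\}$. Equations (15) and (16) give

$$|\mathcal M|\le N(1+C\eta),\qquad\sum_{a\notin\mathcal M}p_a\le CN\eta .$$

Let $\Theta$ be the compression, to the range of $\Pi$, of the projection onto the modes in $\mathcal M$. On that range $h\le1$, so (14) places the eigenvalues of $\Theta$ in $[\eta/2,1]$. Also $\operatorname{Tr}(1-\Theta)\le CN\eta$. By concavity, $\log s\ge-2(1-s)\log(2/\eta)$ on $[\eta/2,1]$. The Cauchy–Binet formula therefore gives

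$$\sum_{A\subset\mathcal M,\ |A|=N}|\langle e_A,\Psi\rangle|^2=\det\Theta\ge e^{-CN\eta\log(1/\eta)} .$$

The sum has $\binom{|\mathcal M|}{N}\le e^{CN\eta\log(1/\eta)}$ terms. For at least one $A$, the density $Q=|e_A|^2$ thus satisfies

$$\mathcal B(P,Q)\ge|\langle e_A,\Psi\rangle|\ge e^{-CN\eta\log(1/\eta)} .\tag{17}$$

It remains to write $Q$ in the form (2). Suppose $A$ has $n_j$ modes in cube $j$, so that $n_j\le CR^d$. If $n_j\ge1$, let $D_j$ be the determinant of these modes, which is a bounded function of $n_j$ points. Assign energies as follows:

- Every set of $n_j+1$ particles inside cube $j$ has energy $+\infty$.
- If $n_j\ge1$, every set of $n_j$ particles inside cube $j$ has energy $-\log(D_j^2/\sup D_j^2)\ge0$.
- In the square well, a particle outside the walls has energy $+\infty$.

Since $\sum_jn_j=N$, a configuration of finite energy has exactly $n_j$ particles in cube $j$. Its Boltzmann weight is proportional to $\prod_jD_j^2$, and hence to $Q$.

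The model has order at most $CR^d+1$ and range at most $\sqrt d\,R$. Taking $R$ to be a small constant times $k^{1/d}$ in (17) proves Theorem 3.

## 8. Conclusions

In two or more dimensions, classical interactions of a fixed order cannot replace the exclusion principle. This holds for repulsive and attractive forces alike, for closed and open shells, and at positive temperature. The overlap with any such model is exponentially small in the particle number. This proves the two-body conclusion drawn numerically in [9], at the level of the position distribution, and extends it to every finite order.

For ground states, Theorems 1 and 3 together give, for large $k$ and then large $N$,

$$0<c(k)\le-\frac1N\log\sup_{Q\text{ of order }k}\mathcal B(P,Q)\le C\,k^{-1/(2d)}\log k .$$

Many-body repulsion can therefore make this error per particle as small as desired, but only if its order grows without bound. An exact description of a closed harmonic shell requires all $N$ particles to interact at once.

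The constant $c(k)$ comes from rare clusters and is very small. We have not determined the true dependence of the rate on $k$, nor given numerical bounds for the particle numbers used in current experiments.
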